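\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Q}{\mathbb{Q}}\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\widehat{\mathcal P}}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}\newcommand{\m}{\mathfrak m}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}\newcommand{\As}{\mathrm{As}}
\newcommand{\Sym}{\mathrm{Sym}}\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Tot}{\mathrm{Tot}}\newcommand{\db}{\bar\partial}

\begin{document}
\title[Non-critical $L$-values and periods]{Periods and non-critical $L$-values attached to Hilbert and Siegel--Jacobi modular forms}
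\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We prove that the self-dual Asai $L$-functions of general Hilbert modular forms over a real quadratic field take values in the Kontsevich--Zagier period ring at every integer beyond the last Hodge number. At these points the conjectural regulator has rank two. The proof combines the doubling method with theta lifts to the higher coherent cohomology of Siegel modular varieties in small weight.

\section{Introduction}

Bouganis and Marzec \cite{BM} proved that, in a range bounded by the weight, special values of the standard $L$-function of a Siegel--Jacobi eigenform are algebraic multiples of a power of $\pi$ times a Petersson norm. They asked whether such values are governed by mixed motives, as in Scholl's extension \cite{Sc} of Deligne's conjecture. Mixed motives become essential once one leaves the critical range. There the conjectures of Deligne, Beilinson and Scholl predict, in the form given by Kontsevich and Zagier \cite{KZ}, that the value at \emph{every} integer belongs to
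\[
\PP:=\mathcal P[1/\pi],
\]
where $\mathcal P$ is the ring of periods. The ring $\PP$ is generated by the periods of mixed motives over $\Qb$.

We prove this prediction for a family of $L$-functions of degree four. Let $\Pi$ be attached to a Hilbert eigenform of weight $(k_1,k_2)$ over a real quadratic field, and suppose that the twisted Asai $L$-function $L(s,\As\,\Pi\otimes\chi)$, normalized to have centre $1/2$, is self-dual in the sense of Section 3. Theorem \ref{main} says that
\[
L(m,\As\,\Pi\otimes\chi)\in\PP\qquad\text{for every integer } m\ge (k_1+k_2)/2 .
\]
The level is arbitrary. In parallel weight we exclude CM forms and forms that are twists of their Galois conjugate. Corollary \ref{cor} gives the same conclusion for the Siegel--Jacobi forms of degree two that come from $\Pi$.

The difficulty of such a statement is measured by the size of Beilinson's regulator determinant, that is, by the order of the trivial zero at $1-m$. For elliptic modular forms this order is one, and all values are periods by Beilinson and Deninger--Scholl \cite{DS}. For Rankin--Selberg products the finitely many points of order one are treated in \cite{BC}. The work closest to ours is that of Ramakrishnan \cite{Ram} and Kings \cite{Ki}, who treat Asai $L$-functions at the finitely many points of order one. At all the points considered here the order is two. A different rank-two case is studied in \cite{ABH}.

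Our method is as follows. We view $\Pi$ on $\OO(2,2)$ and lift it to Siegel degree $g=m+1$. The doubling identity expresses the $L$-value as a Petersson product of two lifts, and we interpret this product as a Serre duality pairing. The theta classes involved lie in coherent cohomology of degree $2g-3$. To see that their coordinates are periods, we resolve the coefficient bundle by a Koszul complex of theta constants. On the orthogonal side this embeds the Hilbert modular surface in a cube of large Shimura varieties, where everything is determined by special cycles.

Several ideas come from elsewhere. Our cocycle extends the forms of Kudla--Millson \cite{KM} and Funke--Millson \cite{FM}, and was suggested by their description as Mathai--Quillen forms \cite{Ga}. Enlarging the quadratic space and dividing by theta series is a device of Borcherds and of \cite{YZZ}. The expectation that coherent cohomology in irregular weight carries regulators comes from the conjectures of Prasanna--Venkatesh, as developed in \cite{Hor}. For relations between theta lifts and higher Chow groups see \cite{Ma}.

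The result falls short of the full conjectures in two ways. We construct no classes in $K$-theory and do not prove Beilinson's determinant formula. We also do not settle the question of \cite{BM} for general Siegel--Jacobi forms: the argument is applied both to a quadratic space and to its negative, and this forces the signature $(2,2)$.

\section{Preliminaries}

We write $x\sim y$ if $x\in\Qb^\times\pi^{\Z}y$. The word \emph{rational} always means defined over $\Qb$.

\subsection{Coherent cohomology}\label{coh}
Let $\Sp_g$ be the symplectic group of degree $g$, with complexified Lie algebra $\h=\p^-\oplus\mathfrak{gl}_g\oplus\p^+$, where $\p^+=\Sym^2\C^g$. Put $d=g(g+1)/2$. For a representation $E$ of $\GL_g$ and an $(\h,\mathrm U(g))$-module $U$ we have the Dolbeault complex
\[
C^j(E,U):=\mathrm{Hom}_{\mathrm U(g)}(E\otimes\textstyle\bigwedge^j\p^-,U),
\]
with cohomology $H^j(E,U)$. Put $E^\dagger=E^*\otimes\det^{g+1}$. For admissible $U$, the spaces $H^j(E,U)$ and $H^{d-j}(E^\dagger,U^\vee)$ are dual. Let $M(E)=\Sym(\p^+)\otimes E$ be the generalized Verma module and $L(E)$ its irreducible quotient. If $U$ is unitary with the infinitesimal character of $M(E)$, then the differential of $C^\bullet(E,U)$ is zero \cite{OO}.

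Let $Y$ be a Siegel modular variety of neat level with a smooth toroidal compactification. We write $H^j_{\rm can}(E)$ and $H^j_{\rm sub}(E)$ for the cohomology of the canonical and subcanonical extensions of the bundle of weight $E$. We normalize their rational structures so that rational sections have algebraic Fourier coefficients. By \cite[\S\S2--3]{H90} these groups are computed by slowly increasing and by rapidly decreasing forms respectively, and Serre duality is integration over $Y$, up to a power of $2\pi i$. A class in $H_{\rm can}$ is \emph{interior} if it comes from $H_{\rm sub}$. Serre duality induces a rational pairing between interior classes.

A cocycle $c\in C^j(E_1,M(E_2))$ defines, by Yoneda product, an invariant differential operator
\[
\mathcal D_c:C^\bullet(E_2,U)\longrightarrow C^{\bullet+j}(E_1,U),
\]
which is a map of complexes and is natural in $U$. Since $c$ takes values in a finite-dimensional $(\mathfrak{gl}_g\oplus\p^-)$-submodule, $\mathcal D_c$ is a jet operator followed by the product with an extension class of automorphic bundles. Both are algebraic and extend to the canonical extensions (\cite{H86}, \cite[Ch.~VI]{FC}). So for rational $c$ the operator $\mathcal D_c$ acts rationally on $H_{\rm can}$, up to an integral power of $2\pi i$. It preserves interior classes.

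\subsection{Orthogonal Shimura varieties}
Let $V$ be a quadratic space over $\Q$ of signature $(p,2)$. Write $V_\R=V^+\oplus V^-$, $G=\OO(V)$, $K=\OO(V^+)\times\OO(V^-)$, and let $\nu$ be the determinant of $\OO(V^-)$. The irreducible representations $W_\lambda$ of $G(\C)$ are indexed by the partitions $\lambda$ whose first two columns have total length at most $p+2$. On a connected Shimura variety $X$ for $V$ of neat level, $W_\lambda$ defines a variation of Hodge structure of weight $0$. Up to a Tate twist it is a summand of the cohomology of a power of the Kuga--Satake abelian scheme, rationally in both the Betti and the de Rham realization.

Let $A(X,W_\lambda)$ be the complex of slowly increasing forms, with its Hodge filtration $\Fil$. It is filtered quasi-isomorphic to the logarithmic de Rham complex, and $H^j(\Fil^nA)=\Fil^nH^j$ (\cite{H90}, \cite{HZ}).

\begin{lem}\label{tate}
If $j<p/2$, then $H^j(X,W_\lambda)$ is pure of Hodge type $(j/2,j/2)$.
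\end{lem}

\begin{proof}
The Baily--Borel boundary has dimension at most one. Hence $H^j$ equals intersection cohomology, so it is pure. By the theorem of Looijenga and Saper--Stern it is represented by square-integrable harmonic forms. By \cite{VZ}, the unitary representations contributing in degree less than $p/2$ have Levi subgroup $\mathrm U(1)^r\times\SO(p-2r,2)$, and their cohomology has types $(n,n)$ only.
\end{proof}

\subsection{Cubes}
A \emph{cube} of complexes is a family $(C_I)$, indexed by the subsets $I$ of a finite set, with compatible maps $C_J\to C_I$ for $I\subset J$. Its total complex $\Tot\,C=\bigoplus C_I[|I|]$ has the subcomplex $C_\emptyset$. We call the quotient $\Tot^+C$.

\begin{lem}\label{periods}
Let $X_I\to X_J$ $(I\subset J)$ be compatible morphisms of smooth varieties over $\Qb$, carrying coefficient systems $\mathcal W_I$ with compatible maps $\mathcal W_J|_{X_I}\to\mathcal W_I$. Assume that the $\mathcal W_I$ are Tate twists of summands of the cohomology of abelian schemes, and that these summands and maps are rational in both realizations. Then a rational Betti functional on $H^j(\Tot\,R\Gamma(X_I,\mathcal W_I))$ takes values in $\PP$ on rational de Rham classes.
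\end{lem}

\begin{proof}
Choose compatible affine covers. Represent the class by an algebraic \v Cech--de Rham cocycle, and the functional by compact semi-algebraic simplices with rational flat sections. The value is a finite sum of integrals, over these simplices, of algebraic forms multiplied by periods of the fibres. By semi-algebraic triviality the cycles in the fibres can be chosen piecewise semi-algebraically. So the value is a power of $2\pi i$ times a sum of integrals of algebraic forms over semi-algebraic chains.
\end{proof}

\section{The Asai $L$-function and the doubling identity}

\subsection{The $L$-function}
Let $F$ be a real quadratic field. Let $\Pi$ be the unitary cuspidal representation of $\GL_2(\A_F)$ attached to a Hilbert eigenform of weight $(k_1,k_2)$, where $k_1\ge k_2\ge2$, with central character $\varepsilon$ of finite order. Let $\chi$ be a Dirichlet character satisfying the self-duality condition
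\[
\chi^2\cdot\varepsilon|_{\A_\Q^\times}=1 .
\]
Then $k_1\equiv k_2 \pmod 2$, and we put
\[
\kappa_1=\tfrac12(k_1+k_2)-1,\qquad \kappa_2=\tfrac12(k_1-k_2).
\]
The gamma factor of $L(s,\As\,\Pi\otimes\chi)$ is $\Gamma_\C(s+\kappa_1)\Gamma_\C(s+\kappa_2)$. At an integer $m\ge2$ each finite Euler factor is a non-zero algebraic number, so we may omit finitely many of them.

\begin{thm}\label{main}
If $k_1=k_2$, assume that $\Pi$ is not of CM type and is not a twist of its Galois conjugate. Then
\[
L(m,\As\,\Pi\otimes\chi)\in\PP\qquad\text{for every integer } m>\kappa_1 .
\]
\end{thm}

The proof is completed at the end of Section 7. For the corollary, recall that a Siegel--Jacobi form of weight $k$ and index of rank $l$ has theta components of weight $k-l/2$ \cite[\S4]{BM}. By its standard $L$-function we mean that of these components.

\begin{cor}\label{cor}
Let $\mathbf f$ be a Siegel--Jacobi cusp form of degree two over $\Q$, with $l$ even and $k-l/2\ge3$. Assume that its theta components belong to the twisted Yoshida lift of a Hilbert eigenform of weight $(2k-l-2,2)$ and trivial character. Then, for $\chi^2=1$, the standard $L$-function of $\mathbf f$ twisted by $\chi$ takes values in $\PP$ at all integers $m\ge k-l/2$.
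\end{cor}

\begin{proof}
Up to finitely many Euler factors this function is $L(s,\chi\chi_F)L(s,\As\,\Pi\otimes\chi\chi_F)$, where $\chi_F$ is the character of $F$. Dirichlet $L$-values at integers $m\geq2$ are periods.
\end{proof}

\subsection{Transfer to the orthogonal group}\label{setup}
From now on
\[
g:=m+1\ge\kappa_1+2,\qquad q:=2g-3,\qquad j_0:=d-2q=\tfrac12(g-3)(g-4).
\]
Twisting $\Pi$, we may assume $\chi=1$. Let $V$ be a space of signature $(2,2)$ with $\mathrm{GSpin}(V)=\{h\in\GL_2(F):\det h\in\Q^\times\}$. The forms in $\Pi$ restrict to forms on $\SO(V)$. They give a cuspidal representation $\sigma=\sigma_\infty\otimes\sigma_f$ of $G(\A)$ whose standard $L$-function is $L(s,\As\,\Pi)$. The component $\sigma_\infty$ is a discrete series with infinitesimal character $(\kappa_1,\kappa_2)$.

We may twist $\sigma$ by $\det$ at any even number of places. In this way we arrange that:
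\begin{enumerate}
\item[(i)] if $g=3$, so that $k_1=k_2=2$, then $H^2(\g,K;\sigma_\infty)\ne0$;
\item[(ii)] some finite component of $\sigma$ has no theta lift to $\Sp_1$.
\end{enumerate}
Condition (ii) can be met because the first occurrences of $\sigma_p$ and $\sigma_p\otimes\det$ add up to $4$ \cite{SZ}.

For each discrete series $\delta$ of $G(\R)$ with this infinitesimal character there is exactly one $\lambda$ with $H^\bullet(\g,K;\delta\otimes W_\lambda\otimes\nu^{g+1})\neq0$. This cohomology is one-dimensional and lies in degree $2$. We fix the $\lambda$ belonging to $\sigma_\infty$ and put
\[
W:=W_\lambda\otimes\nu^{g+1}.
\]
The partition $\lambda$ is $(\kappa_1-1,\kappa_2)$ or its twist by $\det$. It has at most $g$ rows, and $\lambda_1\le g-2$. The weights of $\SO(V^-)$ on $W$ have absolute value at most $\kappa_1-1$.

Let $\mathcal A$ be the $\sigma_f$-isotypic space of cusp forms. For a level $K_f$ with $\sigma_f^{K_f}\ne0$ put
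\[
\mathbf H:=H^2(\g,K;\mathcal A\otimes W)^{K_f}.
\]
This is a non-zero Hecke summand of the cuspidal cohomology of a union $X$ of Hilbert modular surfaces, taken modulo finite groups. It is spanned by rational compactly supported Betti classes. Since $\sigma_f$ is self-dual, the cup product on $\mathbf H$ is non-degenerate. We identify its elements with harmonic forms, which decrease rapidly.

We also use the space $V'$ obtained from $V$ by changing the sign of the quadratic form, and we mark its objects with a prime. It has the same $G$, $K$, $X$ and $\mathbf H$, and its Weil representation is dual to that of $V$. We define $\lambda'$ by $W_{\lambda'}\otimes\nu'^{\,g+1}=W$. The action of $-1\in G$ shows that $|\lambda|\equiv|\lambda'|\pmod2$.

\subsection{The doubling identity}
Let $\omega$ be the Weil representation on Schwartz functions on $V(\A)^g$, and let $\theta(\phi,f)$ be the lift of $f\in\mathcal A$. Along the maximal parabolic with Levi factor $\GL_j\times\Sp_{g-j}$, its constant term is $|\det|^2$ times the lift to degree $g-j$ formed with $\phi(0,\cdot)$ \cite{Ra}. By (ii) the lifts to degree at most one vanish. By Langlands' criterion the lifts to every degree are therefore square-integrable.

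The Rallis inner product formula states that
\begin{equation}\label{rallis}
\int_{[\Sp_g]}\theta(\phi,f)\,\theta'(\phi',f')=C\int_{G(\A)}\langle\omega(h)\phi,\phi'\rangle\langle hf,f'\rangle\,dh,\qquad C\in\Q^\times,
\end{equation}
where $[\Sp_g]$ has volume one. For $g\ge4$ this is Weil's convergent range \cite{Li}. For $g=3$ it holds when the lifts to smaller degree vanish \cite{GQT}. We check this in Proposition \ref{nonzero} for all forms that contribute to $\mathbf H$.

We choose the finite data as follows. Outside a finite set $\Sigma$ of primes, $\phi_p=\phi'_p$ is unramified. The local integral is then
\[
L_p(g-1,\sigma)\,\zeta_p(2g-2)^{-1}\zeta_p(2g)^{-1}.
\]
For $p\in\Sigma$ take $x\in V_p^g$ spanning a non-degenerate subspace of dimension $\min(g,4)$. Its stabilizer is trivial or is generated by a reflection. Choose an open compact subgroup $K_p$ containing this stabilizer, with $\sigma_p^{K_p}\neq0$. This is possible because $\sigma_p$ is infinite-dimensional. Let $\phi_p=\phi'_p$ be the characteristic function of $K_p\mathcal U$, where $\mathcal U$ is a small compact open neighbourhood of $x$. Then $\langle\omega(h)\phi_p,\phi'_p\rangle$ is a non-zero algebraic multiple of the characteristic function of $K_p$. We put $K_f=\prod K_p$ and $\phi_f=\otimes\phi_p$. On $K_f$-fixed vectors, the finite part of the integral in \eqref{rallis} is a scalar
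\begin{equation}\label{finite}
\sim L(m,\As\,\Pi).
\end{equation}

\section{A theta cocycle with Jacobi variables}

In this section $V$ has any signature $(p,2)$. The indices run over $1\le i\le p$, $\mu\in\{1,2\}$ and $1\le a,b\le g$. The Fock model is $S=\C[z_{ia},w_{\mu a}]$. The non-compact part of $\g$ and the algebra $\p^-$ act by
\[
X_{i\mu}=\sum_a(z_{ia}w_{\mu a}-\partial_{z_{ia}}\partial_{w_{\mu a}}),\qquad
L_{ab}=\sum_i\partial_{z_{ia}}\partial_{z_{ib}}-\sum_\mu w_{\mu a}w_{\mu b}.
\]
The group $\GL_g$ acts by the standard representation on $z$ and by its dual on $w$, twisted by $\det^{(p-2)/2}$. Rational elements of $S$ correspond to the Gaussian multiplied by polynomials in $\sqrt\pi x$ with algebraic coefficients.

To treat all coefficient systems at once we use Jacobi variables $u_{ia},u_{\mu a}$, which form a basis of $V_\C\otimes(\C^g)^*$. By \cite{KV},
\[
\mathcal R:=\C[u]\Big/\Big(\sum_iu_{ia}u_{ib}-\sum_\mu u_{\mu a}u_{\mu b}\Big)=\bigoplus_\lambda W_\lambda\otimes S_\lambda(\C^g)^* .
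\]
Here $S_\lambda$ is the Schur functor, and $X_{i\mu}$ acts on $\mathcal R$ by $-\sum_a(u_{\mu a}\partial_{u_{ia}}+u_{ia}\partial_{u_{\mu a}})$. Let $\xi_{i\mu}$ and $e_{ab}=e_{ba}$ be odd variables. The sum of the de Rham differential for $G$ and the Dolbeault differential for $\Sp_g$ is
\[
D=\sum\xi_{i\mu}X_{i\mu}-\tfrac12\sum e_{ab}L_{ab}\qquad\text{on }\textstyle\bigwedge(\xi,e)\otimes S\otimes\mathcal R .
\]
For the index $\mu$ we pass to null coordinates $\pm$, so that $\sum_\mu x_\mu y_\mu=x_+y_-+x_-y_+$.

For $t\in[0,1]$ put $t_+=t$, $t_-=1-t$, and
\[
P_{\pm a}=\sum_i\xi_{i\pm}z_{ia}+\sum_be_{ab}(t_\pm w_{\pm b}+t_\mp u_{\pm b}),\qquad
\Delta=\prod_aP_{+a}\prod_aP_{-a}.
\]
Let $\iota_{\pm a}$ be the formal odd derivative with respect to $P_{\pm a}$, and put $N=\sum e_{ab}\iota_{+a}\iota_{-b}$. With $z\cdot u=\sum z_{ia}u_{ia}$ we define
\[
\varphi_t=\exp(z\cdot u)\,\Delta,\qquad \psi_t=\exp(z\cdot u)\,N\Delta,\qquad \psi=\int_0^1\psi_t\,dt .
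\]
The form $\varphi_t$ has degree $2g$, and $\psi_t$, $\psi$ have degree $2g-1$.

\begin{lem}\label{cocycle}
Put $y=w-u$ and $R=\sum_a(y_{-a}P_{+a}+y_{+a}P_{-a})$. For every polynomial $\Gamma$ in the $P_{\pm a}$ with coefficients in $\bigwedge(\xi,e)$,
\[
D(\exp(z\cdot u)\,\Gamma)=\exp(z\cdot u)\,R\,\Gamma .
\]
Consequently $D\varphi_t=0$ and $D\psi_t=\partial_t\varphi_t$.
\end{lem}

\begin{proof}
Conjugate $D$ by $\exp(z\cdot u)$ and use the relations in $\mathcal R$. On $\Gamma$ we obtain the sum of the three operators
\begin{align*}
D_0&=\sum_{\mu,a}(w_{\mu a}-u_{\mu a})\Big(\sum_i\xi_{i\mu}z_{ia}+\tfrac12\sum_be_{ab}(w_{\mu b}+u_{\mu b})\Big),\\
D_1&=-\sum_{i,a}u_{ia}\Big(\sum_\mu\xi_{i\mu}(\partial_{w_{\mu a}}+\partial_{u_{\mu a}})+\sum_be_{ab}\partial_{z_{ib}}\Big),\\
D_2&=-\sum\xi_{i\mu}\partial_{w_{\mu a}}\partial_{z_{ia}}-\tfrac12\sum e_{ab}\partial_{z_{ia}}\partial_{z_{ib}}.
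\end{align*}
In both $D_0$ and $R$ the terms containing $e$ add up to $\sum e_{ab}(w_{+a}w_{-b}-u_{+a}u_{-b})$. So $D_0=R$. On $\Gamma$ we have
\[
\partial_{z_{ia}}=\xi_{i+}\iota_{+a}+\xi_{i-}\iota_{-a},\quad
\partial_{w_{\pm a}}=t_\pm\sum_be_{ab}\iota_{\pm b},\quad
\partial_{u_{\pm a}}=t_\mp\sum_be_{ab}\iota_{\pm b}.
\]
Since $\xi$ and $e$ anticommute, $D_1\Gamma=0$. With $\Omega=\sum_i\xi_{i+}\xi_{i-}$, the two terms of $D_2$ act as $-(t_++t_-)\Omega N$ and $\Omega N$. So $D_2\Gamma=0$.

Finally $R\Delta=0$. The anticommutator $RN+NR=\sum e_{ab}(y_{+b}\iota_{+a}-y_{-b}\iota_{-a})$ acts on $\Gamma$ as $\partial_t$. This gives the last two assertions.
\end{proof}

The forms $\varphi_t,\psi_t$ are invariant under $\OO(V^+)\times\SO(V^-)$, and they transform under $\GL_g$ by $\det^{(p+2)/2}$. Their $\lambda$-components $\varphi^\lambda_t,\psi^\lambda_t$ are thus $(\g,K^0)$-cochains with values in $C^\bullet(E_\lambda,S)\otimes W_\lambda$, where
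\[
E_\lambda=S_\lambda(\C^g)\otimes{\det}^{(p+2)/2}.
\]
The following properties are read off from the formulas.
\begin{enumerate}
\item[(a)] A reflection of $V^-$ exchanges $+$ with $-$ and $t$ with $1-t$. It multiplies $\Delta$ by $(-1)^g$ and $N$ by $-1$. So $\psi$ transforms by $\nu^{g+1}$.
\item[(b)] The Hodge types of $\xi_{i+},\xi_{i-},u_{+a},u_{-a}$ are $(1,0),(0,1),(1,-1),(-1,1)$. So $\varphi_0\in\Fil^g$ and $\varphi_1\in\overline{\Fil}{}^g$.
\item[(c)] Let $L$ be positive definite. Setting to zero the variables $\xi$ and $u$ that belong to $L$ turns the forms for $V\oplus L$ into the forms for $V$, tensored with the Gaussian of $L$.
\item[(d)] At $e=0$ the form $\varphi_t^\lambda$ is the Schwartz form of \cite{FM}, multiplied by an element of $\Qb^\times\pi^{g+|\lambda|/2}$.
\end{enumerate}

Now return to the space $V$ of \S\ref{setup}. Its de Rham complex with coefficients in $W$ has $\Fil^g=0$, because $2+(\kappa_1-1)<g$. By (b) we get $\varphi_0^\lambda=\varphi_1^\lambda=0$, so \emph{$\psi^\lambda$ is a cocycle}. For $\gamma\in\mathbf H$ we define the $\db$-closed $(0,q)$-form of weight $E_\lambda$
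\[
\alpha(\gamma):=\int_X\theta(\psi^\lambda\otimes\phi_f)\wedge\gamma .
\]
In the same way $V'$ gives $\alpha'(\gamma)$, of weight $E_{\lambda'}$.

\section{Arithmetic properties of the theta classes}

\begin{thm}\label{arith}
Let $\gamma\in\mathbf H$ be a rational Betti class. In a rational basis of $H^q_{\rm can}(E_\lambda)$, the class of $\alpha(\gamma)$ has coordinates in $\pi^{|\lambda|/2}\,\PP$. The same holds for $\alpha'(\gamma)$, with $\lambda'$ in place of $\lambda$.
\end{thm}

\begin{proof}
It suffices to treat $V$. We may replace $X$ by a connected component of an arbitrarily deep congruence cover, and $\phi_f$ by a translate.

\emph{Step 1: two cubes.} Let $\vartheta_1,\dots,\vartheta_r$ be the $8M$-th powers of the even theta constants of degree $g$. By Igusa's theorem they have no common zero on the Satake compactification, hence none on the toroidal one. Each is a theta series of the positive definite space $L=\Q^{8M}$, for some Schwartz function $\phi_i$ with algebraic values.

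For $I\subset\{1,\dots,r\}$ put $V_I=V\oplus L^I$ and $\phi_I=\phi_f\otimes\bigotimes_{i\in I}\phi_i$. A sufficiently small congruence subgroup for the largest space induces compatible Shimura varieties $X_I$, with $X_\emptyset=X$. We take $M$ so large that $4M>\max(2g,r+1)$.

Let $A_I=A(X_I,W_\lambda)$. Restriction, followed by the projection $V_J\to V_I$ on coefficients, makes $A$ a cube. Let $E_I=E_\lambda\otimes\det^{4M|I|}$. Let $B_I^{-j}$ be the space of rapidly decreasing $(0,d-j)$-forms on $Y$ of weight $E_I^\dagger$. Multiplication by the $\vartheta_i$ makes $B$ a cube. The Koszul complex of the $\vartheta_i$ is an exact complex of vector bundles, so $\Tot\,B$ is acyclic.

Choose compactifications of the $X_I$ to which the maps extend. Then, in the derived category of cubes, $B$ and the map $\Fil^gA\to A$ are obtained by extension of scalars from coherent and de Rham cohomology over $\Qb$.

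Integration over $Y$ against $\theta(\varphi_t^\lambda\otimes\phi_I)$ and $\theta(\psi^\lambda\otimes\phi_I)$ gives maps
\[
\Theta_t:B\to A[2g],\qquad \Psi:B\to A[2g-1].
\]
By (c) they commute with the maps of the cubes. By Lemma \ref{cocycle}, and up to the usual signs, $\Theta_t$ is a map of complexes and $\Psi$ is a homotopy from $\Theta_0$ to $\Theta_1$. By (b), $\Theta_0$ lands in $\Fil^gA$ and $\Theta_1$ in $\overline{\Fil}{}^gA$. Both vanish at $I=\emptyset$.

\emph{Step 2: $\Theta_0$ is rational up to a scalar.} The cube $B$ lies in degrees $\le0$. By Lemma \ref{tate}, and since $\Fil^gA_\emptyset=0$, the cohomology of $\Fil^gA[2g]$ lies in degrees $\ge0$. A morphism between them in the derived category is therefore the same as a compatible family of maps
\[
H^0(B_I)\longrightarrow\Fil^gH^{2g}(X_I,W_\lambda),
\]
and it is rational if these maps are.

Let $I\neq\emptyset$. The source is dual to the space of holomorphic forms of weight $E_I$. There are no singular forms of this weight, so the source is spanned by the Fourier coefficients at positive definite matrices. By (d) and \cite[Theorem 1.1]{FM}, such a coefficient is sent to the class of a special cycle with coefficients, times a factor in $\Qb^\times\pi^{|\lambda|/2+n}$. Here $n$ is an integer independent of $I$. The cycle is algebraic and its coefficient is a tensor in special endomorphisms. So its class is $(2\pi i)^{-g}$ times a rational de Rham class. Hence $\Theta_0$ is a rational morphism multiplied by an element of $\pi^{|\lambda|/2+\Z}$.

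The same holds for $\Theta_1$ and the rational structure of the complex conjugate varieties $\overline{X_I}$. These have the same Betti cohomology as the $X_I$.

\emph{Step 3: the secondary class.} Let $\eta\in B_\emptyset^{-q}$ represent a rational class of $H^{d-q}_{\rm sub}(E_\lambda^\dagger)$. By Serre duality we must show that
\[
\int_Y\alpha(\gamma)\wedge\eta=\pm\int_X\Psi\eta\wedge\gamma
\]
lies in $\pi^{|\lambda|/2}\PP$. Since $\Tot\,B$ is acyclic, $\eta$ is, after a change by a coboundary, the differential in $\Tot\,B$ of an element $\tilde\eta$ supported on $I\ne\emptyset$. The class of $\tilde\eta$ in $\Tot^+B$ is rational.

For $t=0,1$ we have $\Theta_t\eta=0$, so $\Theta_t\tilde\eta$ is a cocycle of degree $2$ in $\Tot\,A$. For $t=0$ its class is the image of that of $\tilde\eta$ under
\[
\Tot^+B\to\Tot^+\Fil^gA[2g]=\Tot\,\Fil^gA[2g]\to\Tot\,A[2g],
\]
and similarly for $t=1$. By Step 2 and Lemma \ref{periods}, rational Betti functionals take values in $\pi^{|\lambda|/2}\PP$ on both classes. The homotopy gives
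\[
[\Theta_1\tilde\eta]-[\Theta_0\tilde\eta]=\pm[\Psi\eta]\qquad\text{in }H^2(\Tot\,A).
\]
It remains to extend the functional $\int_X(\cdot)\wedge\gamma$ from $H^2(X,W_\lambda)$ to a rational Betti functional on $H^2(\Tot\,A)$. For this it must vanish on the image $Z$ of $H^1(\Tot^+A)$.

\emph{Step 4: the functional vanishes on $Z$.} The mixed Hodge structure $H^1(\Tot^+A)$ is an iterated extension of subquotients of the groups $H^{1+|I|}(X_I,W_\lambda)$. By Lemma \ref{tate} it has only types $(n,n)$. So the projection of $Z$ to cuspidal cohomology has type $(1,1)$.

Our functional factors through the summands that belong to twists of $\Pi$ and of its Galois conjugate. They have types $(1\pm\kappa_1,1\mp\kappa_1)$ and $(1\pm\kappa_2,1\mp\kappa_2)$. If $\kappa_2>0$, we are done.

Let $\kappa_2=0$. The cube descends to a number field, so the $\ell$-adic realization of $Z$ is stable under an open subgroup of the Galois group. Regard $X$ as a component of a Shimura variety for $\GL_2/F$. Each summand in question is the tensor product of an irreducible Hecke module and a four-dimensional space, which carries a twist of the Asai representation \cite{BL}. Under our assumption the Zariski closure of the Galois image for $\Pi$ and its conjugate contains $\SL_2\times\SL_2$, by Goursat's lemma. So the Asai representation is irreducible on every open subgroup. The Hecke span of the projection of $Z$ is therefore zero or the whole summand. It has type $(1,1)$, so it is zero.
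\end{proof}

\section{Non-vanishing at the real place}

Throughout this section $\delta$ is a discrete series of $G(\R)$ with $H^2(\g,K;\delta\otimes W)\ne0$, and $\gamma_\delta$ is a rational generator of that line. Let $\Theta(\delta)=(S\otimes\delta)_{\g,K}$ be the full local theta lift. Contracting $\psi^\lambda$ with $\gamma_\delta$ gives a cocycle $\alpha_\delta\in C^q(E_\lambda,\Theta(\delta))$. Likewise we have $\alpha'_\delta\in C^q(E_{\lambda'},\Theta'(\delta))$.

For an $(\h,\mathrm U(g))$-module $U$, let $H^j_\m(U)$ be its local cohomology at the augmentation ideal $\m$ of $\Sym(\p^-)$. This is again an $(\h,\mathrm U(g))$-module. Since generalized Verma modules are $\m$-torsion, there is a spectral sequence
\begin{equation}\label{ss}
H^n(E,H^j_\m(U))\Longrightarrow H^{n+j}(E,U),
\end{equation}
compatible with the operators $\mathcal D_c$.

\begin{lem}\label{loc}
We have $H^q_\m(\Theta(\delta))\cong L(E_\lambda)$, and $H^j_\m(\Theta(\delta))=0$ for $j\ne q$.
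\end{lem}

\begin{proof}
The terms $\sum_i\partial_{z_{ia}}\partial_{z_{ib}}$ of $L_{ab}$ are locally nilpotent and commute with the other terms. So $H_\m^\bullet(S)$ is the local cohomology of $S$ along
\[
\{w_{+a}w_{-b}+w_{-a}w_{+b}=0\}=\{w_+=0\}\cup\{w_-=0\}.
\]
By Mayer--Vietoris it is non-zero in two degrees only.

In degree $g$ it is a sum of two modules. On one of them all weights of $\SO(V^-)$ are $\ge g$, and on the other they are $\le-g$. Each is a union of $\g$-modules of finite length whose constituents are lowest or highest weight modules. The infinitesimal characters of these have a coordinate of absolute value at least $g-1>\kappa_1$. By Wigner's lemma they have no homology or cohomology against $\delta$ or $W$.

In degree $2g-1$ it is the top local cohomology along $\{w=0\}$. This is freely generated, under the operators $z$ and $\partial_w$, by one vector killed by $\partial_z$ and $w$. It is therefore the Fock model of the compact group $\OO(4)$. A reflection of $V^-$ acts on the generator by $(-1)^g$, and it contributes a further sign through the Mayer--Vietoris map. By \cite{KV},
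\begin{equation}\label{top}
H_\m^{2g-1}(S)\cong\bigoplus_{\tilde\lambda}W_{\tilde\lambda}\otimes\nu^{g+1}\otimes L(E_{\tilde\lambda}).
\end{equation}

For $g\ge3$ the four quadrics $\sum_az_{ia}w_{\mu a}$ form a regular sequence. So $S$ is induced from a $K$-module, and it is projective as a $(\g,K)$-module. Hence there is a spectral sequence
\[
H_n(\g,K;H^j_\m(S)\otimes\delta)\Longrightarrow H^{j-n}_\m(\Theta(\delta)).
\]
Its only non-zero term has $j=2g-1$, $n=2$ and $\tilde\lambda=\lambda$.
\end{proof}

\begin{lem}\label{gen}
The class of $\alpha_\delta$ spans $H^q(E_\lambda,\Theta(\delta))\cong H^0(E_\lambda,L(E_\lambda))=\C$.
\end{lem}

\begin{proof}
By \eqref{ss} and the preceding proof, the total cohomology of $C^\bullet(\g,K;C^\bullet(E_\lambda,S)\otimes W)$ in degree $2g-1$ is the line $(W\otimes W)^{\g,K}$. The product of a generator with $\gamma_\delta$ generates $H^q(E_\lambda,\Theta(\delta))$. So it suffices to show that $\psi^\lambda$ is not exact. We set $\xi=0$ and show that it is not exact for $\p^-$.

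Let $\overline{\mathcal R}$ be the quotient of $\mathcal R$ by the ideal of components whose first row has length at least $g-1$. The $\lambda$-component survives in $\overline{\mathcal R}$. All monomials of degree $g-1$ in $u_+$, or in $u_-$, vanish there. Lemma \ref{cocycle} gives
\[
y_{\mp a}\,\psi=D\int_0^1\exp(z\cdot u)\,\iota_{\pm a}N\Delta\,dt+\Big[\exp(z\cdot u)\,\iota_{\pm a}\Delta\Big]_{t=0}^{t=1}.
\]
At $\xi=0$ the last term vanishes in $\overline{\mathcal R}$. Also $\partial_{z_{ia}}\psi=u_{ia}\psi$ at $\xi=0$. So in $H^{2g-1}(\p^-,S)\otimes\overline{\mathcal R}$ we have
\[
Q(\partial_z,w)[\psi]=Q(u)[\psi]
\]
for every polynomial $Q$. Take $Q$ homogeneous of degree $|\lambda|$ and compare $\lambda$-components. This reduces the claim to the term $\psi^0$ of degree zero in $u$.

This term lies in $\bigwedge^{2g-1}(e)\otimes\C[w]$, and has bidegree $(g-1,g-1)$ in $(w_+,w_-)$. On $\SO(V^-)$-invariants the map $H^{2g-1}(\p^-,\C[w])\to H^{2g-1}(\p^-,S)$ is injective, because both spaces embed in the local cohomology \eqref{top}. So we may work in $\C[w]$.

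First, $\psi^0\neq0$. It is a positive multiple of $N\Delta$ formed with $P_{\pm a}=\sum_be_{ab}w_{\pm b}$. Specialize $w$ so that $P_{+a}=e_{a1}$ and $P_{-b}=e_{b2}$. Only the terms of $N$ with $b=1$ or $a=2$ survive. They add up to $(2g-1)\iota_{-1}\Delta\ne0$.

Second, suppose that $\psi^0$ has a primitive. We may take it $\GL_g$-equivariant and of bidegree $(g-2,g-2)$. Then $\bigwedge^{2g-2}\p^+$ has a constituent $(2+x,2+y,2,\dots,2)$ with $x+y=2g-4$. The constituents of $\bigwedge^\bullet\Sym^2$ have Frobenius symbols $(n_1+1,n_2+1,\dots\mid n_1,n_2,\dots)$. Two columns of length $g$ therefore force two rows of length $g+1$. This gives $x+y=2g-2$, a contradiction.
\end{proof}

\begin{prop}\label{nonzero}
Up to scalars there is a unique non-zero invariant pairing between $\Theta(\delta)$ and $\Theta'(\delta)$. There is a rational cocycle $c\in C^{j_0}(E_\lambda^\dagger,M(E_{\lambda'}))$ such that $\langle\alpha_\delta,\mathcal D_c\alpha'_\delta\rangle\ne0$. If $g=3$, then $\delta$ has no theta lift to smaller degree.
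\end{prop}

\begin{proof}
Let $g\ge4$, which is the stable range. By \cite[Theorem A]{LM}, $\Theta(\delta)$ is irreducible and unitary. So $\Theta'(\delta)$ is its contragredient. By Lemma \ref{gen} and duality, $\alpha_\delta$ pairs non-trivially with some element of
\[
H^{q+j_0}(E_\lambda^\dagger,\Theta'(\delta))=H^{j_0}(E_\lambda^\dagger,L(E_{\lambda'})).
\]
Under this identification, $c\mapsto\mathcal D_c\alpha'_\delta$ is induced by a surjection $M(E_{\lambda'})\to L(E_{\lambda'})$. This follows from Lemmas \ref{loc} and \ref{gen} for $V'$. So the map is onto provided that $C^{j_0+1}(E_\lambda^\dagger,M(E_{\lambda'}))=0$.

The highest weight of $E_\lambda^\dagger\otimes\det^{-2}$ has first entry at most $g-3$, and $M(E_{\lambda'})\otimes\det^{-2}$ is a polynomial representation. A non-zero cochain of degree $j$ thus requires a constituent of $\bigwedge^j\p^+$ whose first row has length at most $g-3$. Such a constituent has at most $g-4$ rows, so $j\le\dim\Sym^2\C^{g-4}=j_0$. This proves surjectivity. The cocycles are spanned by rational ones, so $c$ can be taken rational.

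Let $g=3$. Then $\lambda=\lambda'=0$ and $j_0=0$, and we take $\mathcal D_c=\mathrm{id}$. The lowest $K$-type of $\delta$ lies in $\bigwedge^2(V^+\otimes V^-)$. It is $\det\otimes[2]$ or $[2]\otimes\det$, where $[2]$ has weights $\pm2$. It has multiplicity one, and its degree $4$ is minimal among the $K$-types of $\delta$.

We use Howe's theory of joint harmonics \cite[\S\S3--4]{Ho}. This $K$-type does not occur in the joint harmonics for $\Sp_2$, which proves the last assertion. For $\Sp_3$ it corresponds to the $\mathrm U(3)$-type $(1,1,-2)$ or $(2,-1,-1)$ respectively. That type generates $\Theta(\delta)$ and occurs once, which gives the uniqueness of the pairing. The cocycle $\alpha_\delta$ is non-zero and is built from polynomials of degree $4$, so its image is this type. The image of $\alpha'_\delta$ is the dual type. Since $\det^2\otimes\bigwedge^3\p^-=(1,1,-2)\oplus(2,-1,-1)$, the two cocycles pair non-trivially.
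\end{proof}

The archimedean integral
\[
Z_\delta=\int_{G(\R)}\langle\omega(h)\phi,\phi'\rangle\langle\delta(h)v,v'\rangle\,dh
\]
defines an invariant pairing between $\Theta(\delta)$ and $\Theta'(\delta)$. For our $W$ there is a $\delta_0$ of holomorphic type. We fix $c$ by applying Proposition \ref{nonzero} to $\delta_0$.

\begin{prop}\label{scalar}
There is a constant $c_\infty\sim1$ such that, for every $\delta$,
\[
Z_\delta(\alpha_\delta,\mathcal D_c\alpha'_\delta)=c_\infty\,(\gamma_\delta\cup\gamma_\delta).
\]
\end{prop}

\begin{proof}
Write the split torus of $\mathrm{Spin}(2,2)=\SL_2(\R)^2$ as $\mathrm{diag}(e^{s_1},e^{-s_1})\times\mathrm{diag}(e^{s_2},e^{-s_2})$. Put $x=\sinh^2s_1$ and $y=\sinh^2s_2$. Up to $\sim$, the Haar measure is $dx\,dy\,dk\,dk'$. Put $c_\pm=\cosh(s_1\pm s_2)$, so that
\[
c_+c_-=1+x+y,\qquad c_++c_-=2\sqrt{(1+x)(1+y)} .
\]
In one pair of Fock variables,
\begin{equation}\label{boost}
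e^{s(zw-\partial_z\partial_w)}=e^{\tanh(s)zw}\,(\cosh s)^{-(z\partial_z+w\partial_w+1)}\,e^{-\tanh(s)\partial_z\partial_w}.
\end{equation}
So all matrix coefficients of $S$ are $O((1+x+y)^{-g})$.

We first show that the ratio of the two sides does not depend on $\delta$. Let $\Phi(h)$ be the part of top degree in $e$ of $\langle\omega(h)\psi^\lambda,\mathcal D_c\psi'^{\lambda'}\rangle$. It is a $(\g\times\g,K\times K)$-cocycle of degree $2(2g-1)+j_0-d=4$.

Let $U$ be a subquotient of a finite sum of principal series with the infinitesimal character of $W$. Up to logarithms, its matrix coefficients grow no faster than those of $W$. Since $g\ge\kappa_1+2$, they are integrable against $\Phi$ and its derivatives. Integration against $\Phi$ therefore gives pairings
\[
C^j(\g,K;U\otimes W)\times C^{4-j}(\g,K;U^\vee\otimes W)\longrightarrow\C
\]
that are natural in $U$ and compatible with the differentials. The cup product has the same two properties.

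The class $\gamma_\delta\in\mathrm{Ext}^2(W,\delta)$ is represented by an exact sequence $0\to\delta\to U_1\to U_2\to W\to0$ of such modules. To obtain it, take the tensor product of the two principal series extensions for $\SL_2(\R)$, induce from $K^0$ to $K$, and then push out and pull back. Thus $\gamma_\delta$ comes from $H^0(\g,K;W\otimes W)$ by two connecting maps. By adjunction, both pairings reduce in the same way to pairings between the lines $H^0(\g,K;W\otimes W)$ and $H^4(\g,K;W\otimes W)$. Their ratio $c_\infty$ is therefore independent of $\delta$.

To compute it we take $\delta=\delta_0$. By Proposition \ref{nonzero} it suffices to find one value $Z_{\delta_0}\sim1$ on rational vectors. Let $v$ be a lowest weight vector. Its weights under $\SO(V^+)\times\SO(V^-)$ have absolute values $(\kappa_2,\kappa_1+1)$. With suitable null coordinates take
\[
\phi=w_{+1}^{\kappa_1+1}z_{+2}^{\kappa_2},\qquad\epsilon=0 .
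\]
If $\kappa_2=0$ and $\OO(V^+)$ acts on $v$ by $\det$, take instead $\phi=w_{+1}^{\kappa_1+1}(z_{12}z_{23}-z_{13}z_{22})$ and $\epsilon=1$. Let $\phi'$ and $v'$ be the complex conjugates of $\phi$ and $v$. By \eqref{boost} the normalized matrix coefficient of $\phi$ is
\[
(c_+c_-)^{-g-\epsilon}\Big(\frac{c_+^{-1}+c_-^{-1}}2\Big)^{k_1}.
\]
That of $v$ is $(1+x)^{-k_1/2}(1+y)^{-k_2/2}$. Each component of $G(\R)$ contributes either zero or the same as the identity component. Hence
\[
Z_{\delta_0}\sim\int_0^\infty\!\!\int_0^\infty\frac{(1+y)^{\kappa_2}\,dx\,dy}{(1+x+y)^{n}}=\frac1{(n-1)(n-2-\kappa_2)},\qquad n=g+k_1+\epsilon .\qedhere
\]
\end{proof}

\section{Behaviour at the boundary and proof of the main theorem}

For $g\geq4$ our forms need not be cuspidal. To identify their Petersson product with a Serre pairing we need the following.

\begin{prop}\label{boundary}
For $\gamma\in\mathbf H$ we can write $\alpha(\gamma)=\alpha_0+\db\beta$, where $\alpha_0$ is rapidly decreasing and $\beta$ is slowly increasing and square-integrable. The same holds for $\alpha'(\gamma)$.
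\end{prop}

\begin{proof}
Write $\alpha=\alpha(\gamma)$.

\emph{Step 1: a homotopy at each maximal parabolic.} Let $Q_j$ have Levi factor $\GL_j\times\Sp_{g-j}$. Translating $\phi_f$, we may assume that it is standard. Split $\tau\in\mathbb H_g$ into blocks $\tau_1,\tau_{12},\tau_2$, and let $y'=y_1-y_{12}y_2^{-1}\,{}^ty_{12}$ be the Schur complement in $\mathrm{Im}\,\tau$. Let $h_j$ be contraction with the $Q_j(\R)$-invariant vector field
\[
-2i\sum_{a\le b\le j}y'_{ab}\,\partial/\partial\bar\tau_{ab},
\]
and put $\Lambda_j=\db h_j+h_j\db$. On forms independent of $\mathrm{Re}\,\tau_1$, the derivation $\Lambda_j$ measures the degree of homogeneity in $y'$. Here $\db y'$ has degree $1$, while $d\bar\tau_{12}$ and $d\bar\tau_2$ have degree $0$.

Write $\mathrm{Im}\,\tau=T\,{}^tT$ with $T$ upper triangular. Up to a constant, the variables $e$ form the coframe $T^{-1}d\bar\tau\,{}^tT^{-1}$. The entries $e_{ab}$ with $a\le j<b$ have degree $-1/2$, and those in the diagonal blocks have degree $0$. In the holomorphic frame of $E_\lambda$, the factor $|\det|^2$ of the constant term $\alpha_{Q_j}$ cancels, and each variable $u_{\bullet a}$ with $a\le j$ has degree $-1/2$. So $\Lambda_j$ acts on $\alpha_{Q_j}$ by a constant diagonal matrix. The component in its kernel is obtained by setting to zero all variables of degree $-1/2$. The operators $\Lambda_j$ commute with each other and with all $h_n$.

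\emph{Step 2: the component in the kernel vanishes.} After this substitution the variables split into the first $j$ and the last $g'=g-j$. We get
\[
\psi_t=\pm\psi_t^{(j)}\varphi_t^{(g')}\pm\varphi_t^{(j)}\psi_t^{(g')},
\]
and the first factors are evaluated at $0\in V_\R^j$. They become invariant forms on the symmetric space of $G$. The product of $\gamma$ with an invariant form of positive degree is zero, because a discrete series has cochains only in degree $2$. So only their parts with $\xi=0$ matter.

By Wick's formula, that part of $\varphi_t^{(j)}(0)$ is a multiple of $\det(e^2)$, where $e$ is the $j\times j$ block. This vanishes, because $\mathrm{tr}(e^{2n})=0$ for all $n\ge1$.

It remains to show that $\int_X\theta(\varphi_t^{(g')})\wedge\gamma=0$. For $g'\le1$ this follows from (ii). For $g'\ge2$ it is a cochain with values in a unitary representation, so the Dolbeault differential is zero by \S\ref{coh}. By Lemma \ref{cocycle} the integral is then independent of $t$. The same holds for each Hodge component $\gamma^{n,2-n}$. By (b), the value at $t=0$ vanishes unless $2-n\ge g'$, and the value at $t=1$ vanishes unless $n\ge g'$. These inequalities cannot both hold.

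Thus $\Lambda_j^{-1}$ is defined on $\alpha_{Q_j}$ and on all its further constant terms.

\emph{Step 3: patching.} Consider Grayson's canonical polygon \cite{Gr} of the lattice $\Z^{2g}$ with the metric defined by $\tau$. Let $m_j(\tau)$ be the gap between its $j$-th and $(j+1)$-st slopes. Where $m_j>0$ there is a canonical isotropic sublattice of rank $j$, and hence a parabolic conjugate to $Q_j$. These sublattices are nested. On this region all the $m_n$ are invariant under the unipotent radical, and those with $n\neq j$ are locally invariant under the split centre. On a Siegel set, $m_j$ differs by a bounded amount from the logarithm of the $j$-th simple root.

Fix a large threshold $m_0$. Let $\rho_j$ be the characteristic function of $\{m_j>m_0\}$, smoothed by convolution on the group with a compactly supported kernel. It has bounded derivatives and the same invariance properties. In particular $\Lambda_j\rho_n=0$ on the support of $\rho_j$ when $n\ne j$. Put
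\[
T_j=\rho_j+\db\rho_j\wedge h_j\Lambda_j^{-1}.
\]
On closed forms $T_j=\db\circ\rho_jh_j\Lambda_j^{-1}$. For $J=\{j_1<\dots<j_n\}\subset\{1,\dots,g\}$, let $\alpha_J$ be the constant term along the intersection of the corresponding parabolics, with $\alpha_\emptyset=\alpha$. Define
\[
\alpha_0=\sum_J(-1)^{|J|}\,T_{j_1}\cdots T_{j_n}\alpha_J .
\]
Each term with $J\ne\emptyset$ is $\db$ of $\pm\rho_{j_1}h_{j_1}\Lambda_{j_1}^{-1}T_{j_2}\cdots T_{j_n}\alpha_J$. This primitive is slowly increasing, and on its support it is bounded by a multiple of $|\alpha_J|$. It is square-integrable, because $\alpha$ is and because taking a constant term is an averaging.

Finally, consider a point far out in a Siegel set, and let the $j$-th simple root be the largest one there. Then $T_j=1$ near this point. The terms of $\alpha_0$ combine in pairs into bounded operators applied to $\alpha_J-\alpha_{J\cup\{j\}}$. These differences and their derivatives decrease faster than any power of that root. So $\alpha_0$ is rapidly decreasing.
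\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose rational Betti classes $\gamma,\gamma'\in\mathbf H$ with $\int_X\gamma\wedge\gamma'\in\Qb^\times$, and consider
\[
\mathcal I=\int_Y\alpha(\gamma)\wedge\mathcal D_c\,\alpha'(\gamma').
\]
The volume of $Y$ is $\sim1$ by Siegel's formula. So \eqref{rallis}, \eqref{finite} and Proposition \ref{scalar} give
\[
\mathcal I\sim c_\infty\,L(m,\As\,\Pi)\int_X\gamma\wedge\gamma'\sim L(m,\As\,\Pi).
\]

Now write $\alpha(\gamma)=\alpha_0+\db\beta$ as in Proposition \ref{boundary}. The forms $\beta$, $\db\beta$ and $\mathcal D_c\alpha'(\gamma')$ are square-integrable, and the last one is closed. By Stokes' theorem on the complete manifold $Y$,
\[
\mathcal I=\int_Y\alpha_0\wedge\mathcal D_c\,\alpha'(\gamma').
\]
Both $\alpha(\gamma)$ and $\mathcal D_c\alpha'(\gamma')$ define interior classes. Up to a power of $2\pi i$, the number $\mathcal I$ is their Serre pairing. This pairing and the operator $\mathcal D_c$ are rational, so Theorem \ref{arith} gives
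\[
\mathcal I\in\pi^{(|\lambda|+|\lambda'|)/2}\,\PP .
\]
Since $|\lambda|\equiv|\lambda'|\pmod2$, we conclude that $L(m,\As\,\Pi)\in\PP$.
\end{proof}

\end{document}
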